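\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\li}{Li_2}
\DeclareMathOperator{\cl}{Cl_2}
\DeclareMathOperator*{\res}{Res}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\farey{\mathscr F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform asymptotics for the partial fractions of the restricted partition generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rademacher's coefficients $C_{hk\ell}(N)$ give the partial fractions of the generating function for partitions into at most $N$ parts. Their asymptotics are known for fixed $h$, $k$ and $\ell$. We find an expansion whose error term is uniform in all of $h$, $k$, $\ell$ and $N$. It involves a cotangent sum and a third saddle-point, which overtakes the two known ones. As a result, the signs of $C_{01\ell}(N)$ undergo a sharp transition at $\ell\approx 0.02N$. We also determine the best possible exponent in O'Sullivan's bound for the associated sum of residues.
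\end{abstract}

\section{Introduction}
\subsection{Background}
Write $(q)_N:=(1-q)(1-q^2)\cdots(1-q^N)$, so that $1/(q)_N$ generates the partitions with at most $N$ parts. Rademacher's coefficients are defined by
\begin{equation}\label{tp}
\frac1{(q)_N}=\sum_{\substack{0\le h<k\le N\\ (h,k)=1}}\ \sum_{\ell=1}^{\lfloor N/k\rfloor}\frac{C_{hk\ell}(N)}{(q-e^{2\pi ih/k})^\ell}.
\end{equation}
He conjectured in \cite[p.~302]{Ra} that each converges as $N\to\infty$. Sills and Zeilberger \cite{SZ} found strong evidence against this, and it was disproved independently by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS1,OS2}.

Let $w_0\approx0.916198-0.182459i$ be the solution of $\li(w)=2\pi i\log w$, and put
$$
z_0:=1+\frac{\log(1-w_0)}{2\pi i}\approx1.18147+0.255528i,\qquad U:=-\log|w_0|\approx0.068076.
$$
Let $\farey_N$ be the set of fractions $h/k$ in \eqref{tp}.

\begin{theorem}[{\cite[Thm.~1.1]{OS2}}]\label{old}
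For fixed $\ell$ and $m$,
$$
C_{01\ell}(N)+\sum_{0<h/k\in\farey_{100}}\sum_{j=1}^\ell(e^{2\pi ih/k}-1)^{\ell-j}C_{hkj}(N)
=\Re\Biggl[\frac{w_0^{-N}}{N^{\ell+1}}\sum_{j=0}^{m-1}\frac{c_{\ell,j}}{N^j}\Biggr]+O\left(\frac{e^{UN}}{N^{\ell+m+1}}\right),
$$
where the $c_{\ell,j}$ are explicit and $c_{\ell,0}=-2z_0e^{-\pi iz_0}(2\pi iz_0)^{\ell-1}$.
\end{theorem}

Let $Q_{hk\sigma}(N)$ be the residue of $q^{\sigma-1}/(q)_N$ at $e^{2\pi ih/k}$, and let $\mathcal A(N)$ consist of the fractions $1/k$ and $(k-1)/k$ with $N/2<k\le N$. Most of \cite{OS2} is devoted to the bound behind Theorem \ref{old}, namely
\begin{equation}\label{oldW}
\sum_{h/k\in\farey_N-(\farey_{100}\cup\mathcal A(N))}Q_{hk\sigma}(N)=O(e^{WN})\qquad\text{with}\quad W=0.055.
\end{equation}

O'Sullivan later removed the averaging. The following is the strongest earlier result that we know of.

\begin{theorem}[{\cite[Thm.~1.3]{OS4}}]\label{old2}
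For fixed $h$, $k$, $\ell$ and $m$,
$$
N^{\ell+1}C_{hk\ell}(N)=w_0^{-N/k}\sum_{j=0}^{m-1}\frac{e_j}{N^j}+\overline{w_0^{-N/k}}\sum_{j=0}^{m-1}\frac{e_j'}{N^j}+O\left(\frac{e^{UN/k}}{N^m}\right),
$$
with explicit $e_j$, $e_j'$ depending on $h$, $k$, $\ell$ and $N\bmod k$.
\end{theorem}

At the other end of the range of $\ell$, the coefficients $C_{01\ell}(N)$ with $N-\ell$ fixed are described in \cite{SZ} and \cite[Thm.~7.3]{OS}. For each $N$, these asymptotic results concern a bounded number of the $N(N+1)/2$ coefficients in \eqref{tp}. Here we treat all of them together.

\subsection{Main results}
For any $h$, $k$, $\ell$, $N$ occurring in \eqref{tp}, set
$$
\xi:=e^{2\pi ih/k},\qquad M:=N/k,\qquad s:=\lfloor M\rfloor,\qquad n:=s-\ell .
$$
The leading coefficient $C_{hks}(N)=(-\xi)^s/\bigl(k^{2s}s!\,(\xi)_{N-sk}\bigr)$ is elementary, so we assume $n\ge1$. The asymptotics are governed by the two real parameters
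\begin{equation}\label{lamu}
\lambda:=1-\frac nM,\qquad \mu:=\frac1{2N^2}\sum_{1\le j\le N,\ k\nmid j}j\cot\frac{\pi jh}k .
\end{equation}
Note that $\lambda$ is within $1/M$ of $k\ell/N$. We abbreviate $\tau:=\lambda+2\pi|\mu|$.

Throughout, $u=x+iy=\rho e^{i\theta}$ and $Z:=\pi^2/6$. For $x>0$ define
\begin{equation}\label{fdef}
\Lambda(u):=\frac{Z-\li(e^{-u})}u,\qquad f(u):=\Lambda(u)+\lambda\log u-i\mu u .
\end{equation}
The saddle-points we need lie in the regions
$$
\Omega_*:=\bigl\{x>0,\ |y|<\max(2\pi,4x/3)\bigr\},\qquad \Omega_\pm:=\bigl\{0<x<\pi,\ 2\pi<\pm y<3\pi\bigr\}.
$$

\begin{prop}\label{saddles}
Let $0\le\lambda<1$ and $\mu\in\R$. If $\tau>0$ then $f'$ has exactly one zero $u_*$ in $\Omega_*$. If $\tau\le1/20$ then $f'$ has exactly one zero $u_+$ in $\Omega_+$ and one zero $u_-$ in $\Omega_-$. These zeros are simple.
\end{prop}

Put
\begin{equation}\label{Sdef}
\mathcal S:=\begin{cases}\{u_+,u_-\}&\text{if }\ \tau\le1/200,\\ \{u_*,u_+,u_-\}&\text{if }\ 1/200\le\tau\le1/20,\\ \{u_*\}&\text{if }\ \tau\ge1/20,\end{cases}
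\end{equation}
with either choice allowed at the two dividing values. Let $hh'\equiv1\bmod k$, let $\tilde B_p(t):=B_p(t-\lfloor t\rfloor)$ be the periodic Bernoulli function, and let $E(z):=\log(1+z)-z$. Define
\begin{gather}
g(u):=\exp\Biggl(\frac{(N-2\ell-2)u}{4kN}+\sum_{a\in\Z-\{0\}}\tilde B_1\Bigl(\frac{N-ah'}k\Bigr)E\Bigl(\frac{iu}{2\pi a}\Bigr)\Biggr),\label{gdef}\\
P:=\Bigl(\frac{-\xi}{kN}\Bigr)^{\ell}\frac{M^se^{-M}}{s!\,(\xi)_{N-sk}},\qquad
T(u):=\frac{g(u)\,e^{Mf(u)}}{\sqrt{2\pi Mu^2f''(u)}} .\label{PT}
\end{gather}
At each saddle-point the square root is taken to be continuous in $(\lambda,\mu)$. At $u_*$ it is positive when $\mu=0$. At $u_\pm$ its imaginary part has sign $\mp$ when $\lambda=\mu=0$.

\begin{theorem}\label{main}
For all $N$, all $h/k\in\farey_N$, all $1\le\ell<\lfloor N/k\rfloor$ and all $m\ge1$,
\begin{equation}\label{main1}
C_{hk\ell}(N)=P\sum_{u\in\mathcal S}T(u)\left(1+\frac{c_1(u)}M+\dots+\frac{c_{m-1}(u)}{M^{m-1}}+O\Bigl(\frac1{n^m}\Bigr)\right),
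\end{equation}
where the $c_j(u)$ are given by \eqref{cj} and satisfy $c_j(u)\ll(M/n)^j$. The implied constants depend only on $m$. Also, with $\gamma_n:=\sqrt{2\pi n}\,(n/e)^n/n!$ and an absolute implied constant,
\begin{equation}\label{main2}
C_{hk\ell}(N)=P\sum_{u\in\mathcal S}T(u)\left(\gamma_n+O\Bigl(\frac kN\Bigr)\right).
\end{equation}
\end{theorem}

So we obtain the asymptotics of every coefficient at a pole as soon as the order $s$ of that pole tends to infinity, however slowly. If $s$ stays bounded then the theorem gives only an upper bound. In that case one may use the exact formulas of \cite[Sect.~8.1]{OS2}, or expand \eqref{exact} below to bounded order.

When $h$, $k$, $\ell$ and $N\bmod k$ are fixed, $\lambda$ and $\mu$ are polynomials in $1/N$ with no constant term. At $\lambda=\mu=0$ we have, by \cite[Thm.~1.9]{OS2},
\begin{equation}\label{origin}
u_-=\overline{u_+}=-2\pi iz_0,\qquad f(u_-)=-\log w_0 .
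\end{equation}
Expanding \eqref{main1} about this point recovers Theorems \ref{old} and \ref{old2}. Outside the small triangle $\tau\le1/20$, however, the points $u_\pm$ play no part. The change from one behavior to the other can be seen in the signs.

\begin{theorem}\label{signs}
Take $\mu=0$. The equation $f(u_*)=\Re f(u_+)$ has a unique solution $\lambda=\lambda_c$ in $(0,1/20]$, and $0.018<\lambda_c<0.024$. There is an absolute constant $A$ such that:
\begin{enumerate}
\item $(-1)^\ell C_{01\ell}(N)>0$ whenever $\lambda_cN+A\le\ell\le N$;
\item $(-1)^\ell C_{01\ell}(N)$ takes both signs on any five consecutive integers $\ell$ in $[1,\lambda_cN-A]$.
\end{enumerate}
\end{theorem}

Numerically, $\lambda_c\approx0.0202$. Our last result gives the true size of the sum in \eqref{oldW}.

\begin{theorem}\label{bestW}
For fixed $\sigma\in\Z$,
\begin{equation}\label{newW}
\sum_{h/k\in\farey_N-(\farey_{100}\cup\mathcal A(N))}Q_{hk\sigma}(N)=-Q_{12\sigma}(N)+O(e^{0.032N}).
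\end{equation}
This is $O(e^{UN/2}/N^2)$ but not $o(e^{UN/2}/N^2)$. Hence the least possible $W$ in \eqref{oldW} is $U/2\approx0.034038$.
\end{theorem}

Estimating the terms separately cannot give this exponent, since by \cite[Thm.~1.5]{OS2} a part of the sum already has the larger exponent $0.0356\ldots$.

\subsection{The saddle-point method}
Near a simple zero $u$ of $f'$, the set where $\Re f<\Re f(u)$ consists of two opposite sectors, the \emph{valleys} of $u$. We use the following classical result, with the coefficients in Perron's form; see \cite[Chap.~4]{Ol} and \cite{OS3}.

\begin{theorem}\label{perron}
Let $f$ and $\chi$ be holomorphic near a finite path in $\C-\{0\}$. Suppose the path passes once through a simple zero $u$ of $f'$, from one valley to the other, and that $\Re f<\Re f(u)$ on the rest of it. Then for $M\ge1$
$$
\frac1{2\pi i}\int e^{Mf(v)}\chi(v)\frac{dv}v=\frac{e^{Mf(u)}}{\sqrt{2\pi Mu^2f''(u)}}\Biggl(\sum_{j=0}^{m-1}\frac{a_j(\chi;u)}{M^j}+O(M^{-m})\Biggr),
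$$
where
$$
a_j(\chi;u):=\frac{u}{j!\,(-2f''(u))^j}\,\frac{d^{2j}}{dv^{2j}}\Biggl[\frac{\chi(v)}v\left(\frac{f''(u)(v-u)^2}{2(f(v)-f(u))}\right)^{j+1/2}\Biggr]_{v=u}.
$$
The square root is a positive multiple of $iu/\omega$, for $\omega$ the direction of steepest descent into the outgoing valley.
\end{theorem}

The proof is the local substitution $f(v)-f(u)=-w^2$, which depends continuously on $f$. The estimate is therefore uniform when $\chi$ is bounded on a fixed neighborhood of the path and $f$ is perturbed slightly there, with $u$ moving accordingly.

Integrating around a single pole and through $u_\pm$ is the approach of \cite{DG} and \cite{OS4}. Two further steps are needed for uniformity. In Section \ref{sec-int} we show that, once $\mu$ is placed in the exponent, the rest of the integrand is bounded independently of $h$ and $k$. (For $h=1$, the cotangent sum in \eqref{lamu} appears in the formula for double poles in \cite[Sect.~8.2]{OS2}.) In Sections \ref{sec-loc} and \ref{sec-path} we find paths for all $(\lambda,\mu)$, using the argument principle and a mountain pass argument in place of numerical checks along a curve. The theorems are then proved in Sections \ref{sec-app}--\ref{sec-W}. The idea of keeping the Stirling factor $\gamma_n$ to cover small $n$ is familiar from uniform estimates for Stirling numbers, as in \cite{Te}.

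\section{Expressing $C_{hk\ell}(N)$ as an integral}\label{sec-int}
Let $\C':=\C-\{iy:|y|\ge2\pi\}$. For $u\in\C'$, $0\le v\le1$ and integers $a\ne0$, put $\varphi_a(v):=E\bigl(ivu/(2\pi a)\bigr)$. When $u$ is in a compact subset of $\C'$, the function $\varphi_a$ and each of its derivatives is $O(a^{-2})$. Hence
$$
\psi(u):=-\sum_{a\ne0}\int_0^1\varphi_a(v)\,dv=-\int_0^1\log\frac{\sinh(vu/2)}{vu/2}\,dv
$$
is holomorphic on $\C'$, and it is $O(u^2)$ at $0$. For $x>0$ we have $\Lambda(u)=-\int_0^1\log(1-e^{-vu})\,dv$, so that
\begin{equation}\label{fcont}
f(u)=1+(1/4-i\mu)u+\psi(u)-(1-\lambda)\log u .
\end{equation}
This extends $f'$ and $\Re f$ to $\C'-\{0\}$. It also extends $e^{Mf}$, because $M(1-\lambda)=n$ is an integer.

\begin{prop}\label{integral}
For any closed path in $\C'-\{0\}$ winding once around $0$,
\begin{equation}\label{int}
C_{hk\ell}(N)=\frac P{2\pi i}\oint e^{Mf(u)}G(u)\frac{du}u ,
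\end{equation}
where $G$ is holomorphic on $\C'$ and
\begin{equation}\label{Gexp}
G(u)=g(u)\Biggl(\sum_{j=0}^{m-1}\frac{g_j(u)}{M^j}+O(M^{-m})\Biggr),\qquad g_0=1.
\end{equation}
On each compact subset of $\C'$, the implied constant and the holomorphic functions $g$, $1/g$, $g_j$ are bounded independently of $h$, $k$, $\ell$, $N$.
\end{prop}

\begin{proof}
Put $q=\xi e^{-t}$ with $t=u/(kN)$. Then
\begin{equation}\label{resi}
C_{hk\ell}(N)=\res_{q=\xi}\frac{(q-\xi)^{\ell-1}}{(q)_N}=(-\xi)^\ell\res_{u=0}\Biggl[\frac{t^\ell e^{-(\ell+1)t/2}}{u\,(q)_N}\left(\frac{\sinh(t/2)}{t/2}\right)^{\ell-1}\Biggr].
\end{equation}
We use the product formula for the sine, along with its shifted form
$$
\frac{\sin\pi(\alpha+z)}{\sin\pi\alpha}=\exp\Biggl(\pi z\cot\pi\alpha+\sum_{b\in\Z}E\Bigl(\frac z{\alpha+b}\Bigr)\Biggr)\qquad(\alpha\notin\Z).
$$
With $\alpha=jh/k$ and $z=ijt/(2\pi)$ these give
$$
1-q^j=e^{-jt/2}\exp\Biggl(\sum_{\substack{a\equiv jh\bmod k\\ a\ne0}}\varphi_a(j/N)\Biggr)\times
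\begin{cases}jt&\text{if }k\mid j,\\ (1-\xi^j)\exp\bigl(\frac{ijt}2\cot\frac{\pi jh}k\bigr)&\text{if }k\nmid j.\end{cases}
$$
Multiply over $j\le N$. Since $(\xi)_{k-1}=k$ and $k^2t=u/M$, we obtain the identity
\begin{equation}\label{exact}
\frac1{(q)_N}=\frac{M^s}{s!\,(\xi)_{N-sk}\,u^s}\exp\Biggl(M\bigl((1/4-i\mu)u+\psi(u)\bigr)+\frac u{4k}-\sum_{a\ne0}\Delta_a\Biggr),
\end{equation}
where
$$
\Delta_a:=\sum_{\substack{1\le j\le N\\ j\equiv ah'\bmod k}}\varphi_a(j/N)-M\int_0^1\varphi_a(v)\,dv .
$$
By \eqref{fcont}, \eqref{resi} and \eqref{exact}, formula \eqref{int} holds with
\begin{equation}\label{logG}
\log G(u)=\frac{(N-2\ell-2)u}{4kN}+(\ell-1)\log\frac{\sinh(t/2)}{t/2}-\sum_{a\ne0}\Delta_a .
\end{equation}

The points $j/N$ in $\Delta_a$ have spacing $1/M$. Euler--Maclaurin summation therefore gives, uniformly in the residue class,
$$
\Delta_a=\sum_{p=1}^m\frac{(-1)^p}{p!\,M^{p-1}}\left[\tilde B_p\Bigl(\frac{N-ah'}k\Bigr)\varphi_a^{(p-1)}(1)-\tilde B_p\Bigl(\frac{-ah'}k\Bigr)\varphi_a^{(p-1)}(0)\right]+O\Bigl(\frac1{a^2M^m}\Bigr).
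$$
As $\ell\le M$, we also have
$$
(\ell-1)\log\frac{\sinh(t/2)}{t/2}=\frac{\ell-1}M\sum_{p=1}^{m}\frac{B_{2p}}{2p\,(2p)!}\frac{(u/k^2)^{2p}}{M^{2p-1}}+O(M^{-m}).
$$
Regard $(\ell-1)/M$ as a bounded coefficient. Since $\varphi_a(0)=0$, substitution in \eqref{logG} expresses $\log G$ as $\log g$ plus a series in positive powers of $1/M$ with uniformly bounded coefficients. Exponentiating this series defines the $g_j$ and proves \eqref{Gexp}.
\end{proof}

The partial sums of $\cot(\pi jh/k)$ are periodic and at most $\sum_{j<k/2}\cot(\pi j/k)\le(k/\pi)\log k$ in size. Partial summation then gives
\begin{equation}\label{mubound}
|\mu|\le\frac{\log k}{\pi M}.
\end{equation}
This is the correct order, since for $h=1$ and $k\mid N$
$$
\mu=-\frac1{2Mk^2}\sum_{j<k/2}(k-2j)\cot\frac{\pi j}k=-\frac{\log k+O(1)}{2\pi M}.
$$
Thus $\mu$ can be large even when $M\to\infty$, and we must allow all real values of it.

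\section{Locating the saddle-points}\label{sec-loc}
In this section and the next, $\lambda\in[0,1)$ and $\mu\in\R$ are arbitrary.

\subsection{Some dilogarithm estimates}
Write $H:=\Re\Lambda$ and
$$
F:=\Re f=H+\lambda\log\rho+\mu y,\qquad f'=F_x-iF_y .
$$
We have $H(\bar u)=H(u)$ and $H(-u)=H(u)-x/2$. Since $\li$ is continuous on the closed unit disk, $F$ extends continuously to $\C-\{0\}$. It is harmonic on $\C'-\{0\}$ and tends to $+\infty$ at $0$.

For $x>0$ put
$$
D(u):=-u\Lambda'(u)=\Lambda(u)+\log(1-e^{-u})=\int_0^1\frac{vu}{e^{vu}-1}\,dv .
$$
Then
\begin{equation}\label{ufp}
uf'(u)=\lambda-i\mu u-D(u),\qquad -uD'(u)=D(u)-\frac u{e^u-1}.
\end{equation}
On the positive real axis $D'<0$, and $D$ decreases from $1$ to $0$. The power series in $e^{-u}$ give
\begin{equation}\label{three}
|u\Lambda-Z|\le\li(e^{-x}),\qquad|uD-Z|\le\frac{\rho+1}{e^x-1},\qquad|u^2D'+Z|\le\frac{\rho^2+\rho+1}{e^x-1}.
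\end{equation}
Let $\Sigma:=\{\rho\ge5\pi/2,\ |y|\le4x/3\}$. In $\Sigma$ we have $x\ge3\rho/5$, and the bounds \eqref{three} are largest at the corners $3\pi/2\pm2\pi i$. Hence
\begin{equation}\label{sigma}
|u\Lambda-Z|<0.01,\qquad|uD-Z|<0.09,\qquad\rho\Re(uD')<-\tfrac35Z+0.64<0\qquad(u\in\Sigma).
\end{equation}

\begin{lemma}\label{Fx}
We have $F_x>0$ on each of the following sets:
\begin{enumerate}
\item the points of $\C'-\{0\}$ with $x\le0$, where in fact $F_x\ge1/4$;
\item the segments $|y|=2\pi$, $0<x\le3\pi/2$ and $|y|=3\pi$, $0<x\le\pi$;
\item the set where $x\ge\pi$ and $4x/3\le|y|\le3x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\le0$, both $-1/u$ and
$$
\psi'(u)=-\int_0^1\sum_{a\ge1}\Bigl(\frac1{u-2\pi ia/v}+\frac1{u+2\pi ia/v}\Bigr)dv
$$
have nonnegative real part. So (i) follows from \eqref{fcont}.

For $x>0$ we have $F_x\ge H_x$. If $|y|=2\pi$ then $H$ is the product of $x/\rho^2$ and $Z-\li(e^{-x})$, both positive with positive derivative for $0<x<2\pi$. If $|y|=3\pi$ and $x\le\pi$ then
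$$
\rho^2H_x=\frac{y^2-x^2}{\rho^2}\bigl(Z-\li(-e^{-x})\bigr)-x\log(1+e^{-x})\ge\frac45Z-\frac1e>0 .
$$
This proves (ii). For (iii), the second bound in \eqref{three} gives
$$
\rho^2H_x\ge Z\,\frac{y^2-x^2}{\rho^2}-\frac{\rho+1}{e^x-1}.
$$
The right side exceeds $0.46-0.37$ when $|y|\le2x$, and $0.98-0.5$ when $|y|\ge2x$.
\end{proof}

We also need the limits of $F_x$ and $F_y$ from the right at $iy$, for $2\pi<y\le3\pi$. In this range $\li(e^{-iy})=(y-3\pi)^2/4-\pi^2/12-i\cl(y)$, where Clausen's function $\cl(y)$ is nonnegative. From \eqref{ufp},
$$
F_x(iy)=\frac14-\frac{2\pi^2}{y^2},\qquad yF_y(iy)=\lambda+\mu y-\frac{\cl(y)}y-\log|2\sin(y/2)| .
$$
For $y\ge5\pi/2$ the second expression is at most $3\tau/2-\log\sqrt2$. So, if $\tau\le1/20$,
\begin{equation}\label{left}
F_x(iy)\text{ has the sign of }y-2\sqrt2\pi,\qquad\text{and}\qquad F_y(iy)<0\ \text{ for }\ 2\sqrt2\pi\le y\le3\pi .
\end{equation}

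\subsection{Counting zeros}
\begin{proof}[\bf Proof of Proposition \ref{saddles}]
As $u\to\pm2\pi i$ with $x\ge0$ we have $f'(u)=-\log(1-e^{-u})/u+O(1)$, and so $\Im f'\to\mp\infty$.

Let $\tau>0$. Take the region $-1<x<R$, $|y|<\max(2\pi,4x/3)$ with $R$ large, and remove small disks about $\pm2\pi i$. On the side $x=R$ we have
\begin{equation}\label{far}
f'(u)=-i\mu+\lambda/u+O(R^{-2}),
\end{equation}
which is not real if $\mu\ne0$ and has positive real part if $\mu=0$. With Lemma \ref{Fx} it follows that $f'$ avoids $(-\infty,0]$ on the whole boundary. Hence $f'$ has as many zeros as poles inside. The only pole is the simple one at $0$, so there is exactly one zero. It has $x>0$ by Lemma \ref{Fx}(i).

Now let $\tau\le1/20$ and traverse the boundary of $\Omega_+$ positively, with a small indentation at $2\pi i$. By Lemma \ref{Fx} and \eqref{left}, $f'$ does not vanish on this curve, and it meets the positive imaginary axis only at $u=2\sqrt2\pi i$. There it crosses from right to left. The winding number is therefore $1$, as required. For $\Omega_-$, conjugate and replace $\mu$ by $-\mu$.
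\end{proof}

Being simple zeros, the saddle-points depend smoothly on $(\lambda,\mu)$. When $\mu=0$, the point $u_*$ is the positive solution of $D(u)=\lambda$, and $f''(u_*)>0$. When $\mu\neq0$ it is not real. As $\partial u_*/\partial\mu=i/f''(u_*)$, we see that $\Im u_*$ has the sign of $\mu$.

Write $V_*$, $V_+$, $V_-$ for the values of $F$ at $u_*$, $u_+$, $u_-$. At each of these points $u$,
\begin{equation}\label{dV}
\frac{\partial}{\partial\lambda}f(u)=\log u,\qquad\frac{\partial}{\partial\mu}F(u)=\Im u .
\end{equation}
With \eqref{origin} we deduce, for $\tau\le1/20$, that
\begin{equation}\label{Vplus}
V_+\ge U+\lambda\log2\pi+2\pi\mu\quad(\mu\ge0),\qquad V_-<V_+\quad(\mu>0).
\end{equation}

\section{Paths through the saddle-points}\label{sec-path}
Let $V$ be the largest value of $F$ on $\mathcal S$.

\begin{theorem}\label{path}
There is a closed path in $\C'-\{0\}$, winding once around $0$, with the following properties. It passes once through each $u\in\mathcal S$ with $F(u)=V$, going from one valley to the other, and $F<V$ at all its other points.
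\end{theorem}

By conjugation we may assume $\mu\ge0$, and we do so for the rest of this section. It is enough to construct the upper half of the path, running from the positive to the negative real axis, and to add its mirror image. Indeed $F(\bar u)=F(u)-2\mu y$. If $\mu>0$ then $F<V$ on the mirror image, and $u_-$ need not be visited, by \eqref{Vplus}. If $\mu=0$ then everything is symmetric.

By Lemma \ref{Fx}(i), we may fix $X$ so large that $F<V$ on the segment $I$ from $-X$ to $-X+2\pi i$. The same lemma shows that $F$ decreases as we move left from $2\pi i$. So it suffices to reach either $I$ or $2\pi i$. Our paths may touch the cut from the right, or pass through its tip $2\pi i$, at points where $F<V$. Since $F$ is continuous, a small displacement then moves them into $\C'$.

\subsection{Following valleys}
\begin{lemma}\label{valley}
Let $K$ be a closed simple polygon whose interior lies in $\C'-\{0\}$, and let $c\in\R$. Each component of $\{u\in K:F(u)<c\}$ is path connected and contains a local minimum of $F|_K$ on the boundary of $K$. If a simple zero of $f'$ inside $K$ has $F=c$, then its two valleys lie in different components.
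\end{lemma}

\begin{proof}
The components are open in $K$, hence path connected. The minimum of $F$ over the closure of a component is less than $c$, so it is attained in the component. It is not attained in the interior of $K$, where $F$ is harmonic and not constant.

If the valleys were in one component, there would be a Jordan curve in $K$ passing through the saddle-point from one valley to the other, with $F\le c$ along it. It would enclose one of the two sectors where $F>c$, contradicting the maximum principle.
\end{proof}

\begin{lemma}\label{box}
If $\tau\le1/20$, there is a path in the closure of $\Omega_+$ from $3\pi i$ to $2\pi i$ that crosses $u_+$ from one valley to the other and has $F<V_+$ elsewhere.
\end{lemma}

\begin{proof}
At a boundary point with $x>0$ we can decrease $F$ by moving left, by Lemma \ref{Fx}. At $iy$ with $2\pi<y<3\pi$ we can decrease it by moving right or up, by \eqref{left}. So the only possible local minima are $2\pi i$ and $3\pi i$. By Lemma \ref{valley}, one valley of $u_+$ leads to each.
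\end{proof}

\subsection{The case $\tau\ge1/8$}\label{sec-big}
Here $V=V_*$. Apply Lemma \ref{valley} with $c=V_*$ and
$$
K=\bigl\{-X\le x\le R,\ 0\le y\le\max(2\pi,4x/3)\bigr\}
$$
for large $R$. On the sloping side, $\Re D$ decreases with $\rho$ by \eqref{sigma}, and its initial value is
$$
\Re D(3\pi/2+2\pi i)<\pi/25-e^{-3\pi/2}<1/8 .
$$
Thus $\rho F_\rho=\lambda+\mu y-\Re D>0$ on that side, and $F$ decreases as we move inward along it. On the horizontal top side and on the negative real axis, $F$ decreases as we move left. On the side $x=R$, by \eqref{far}, it decreases as we move down if $\mu>0$ and left if $\mu=0$. Hence every local minimum lies on $I$ or on the positive real axis.

On the positive real axis $xF_x=\lambda-D(x)$ is increasing, so the points there with $F<V_*$ form an interval. Therefore $\{u\in K:F<V_*\}$ has at most two components, one containing $I$ and one containing this interval.

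If $\mu>0$ then $u_*$ is inside $K$, and one valley lies in each component. This gives the path we want. If $\mu=0$ then the interval is empty, so the valley above the real point $u_*$ leads to $I$.

\subsection{The case $\tau\le1/8$}\label{sec-small}
Define
$$
\Phi(\lambda,\mu):=\inf_{x>0}\Bigl(\frac{0.81}x+\lambda\log(\sqrt2x)+\mu x\Bigr).
$$
As an infimum of affine functions, $\Phi$ is concave. On the axes it equals $\lambda\log(0.81\sqrt2e/\lambda)$ and $1.8\sqrt\mu$. Let $\Gamma(r)$ be the arc of $|u|=r$ from $r$ to $r(3+4i)/5$.

\begin{lemma}\label{arc}
If $0<\tau\le1/8$ then $|u_*|^2>9.7/\tau$. The point $u_*$ is the unique maximum of $F$ on $\Gamma(|u_*|)$, and $V_*\ge\Phi(\lambda,\mu)$.
\end{lemma}

\begin{proof}
If $|u_*|\ge5\pi/2$ then $u_*\in\Sigma$, and \eqref{ufp} and \eqref{sigma} give
$$
Z-0.09<|\lambda u_*-i\mu u_*^2|\le\tau|u_*|^2/(2\pi).
$$
So $|u_*|^2>9.7/\tau>(5\pi/2)^2$. In particular $|u_*|$ never equals $5\pi/2$ on our connected set of parameters. It is large when $\mu=0$ and $\lambda$ is small, and so it always exceeds $5\pi/2$.

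On $\Gamma(|u_*|)$ we have $F_{\theta\theta}=\Re(uD')-\mu y<0$, which gives the unique maximum. Finally, the arc contains a point $x+ix$, and there $H\ge0.81/x$ by \eqref{sigma}.
\end{proof}

To return from the end of the arc to the imaginary axis we use the next lemma. Put
$$
L_2:=0.097+1.87\lambda+2\pi\mu,\qquad L_3:=0.052+2.28\lambda+3\pi\mu .
$$

\begin{lemma}\label{return}
Let $j\in\{2,3\}$, $Y\ge j\pi$ and $u_1=(3/4+i)Y$. On the polygonal path $\mathcal R_j$ with vertices $u_1$, $(1/4+i)Y$, $(1/4+i)j\pi$, $j\pi i$ we have $F\le\max(F(u_1),L_j)$.
\end{lemma}

\begin{proof}
By \eqref{sigma}, $YH(u_1)>12Z/25-0.01>0.77$. For $u=(t+i)y$, \eqref{three} gives
\begin{equation}\label{yH}
yH(u)\le\frac{Zt}{1+t^2}+\li(e^{-ty}).
\end{equation}
We have $\li(e^{-\pi/2})<0.22$ and $\li(e^{-3\pi/4})<0.098$.

On the first side, $F\le F(u_1)$ for $1/2\le t\le3/4$ by Lemma \ref{Fx}(iii). The right side of \eqref{yH} is less than $0.658+0.098$ for $3/8\le t\le1/2$, and less than $0.541+0.22$ for $1/4\le t\le3/8$. Both sums are below $0.77$. As $\lambda\log\rho+\mu y$ is largest at $u_1$, we have $F\le F(u_1)$ on the whole side.

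On the second side, \eqref{yH} shows that
$$
F\le b_j/y+\lambda\log(\sqrt{17}\,y/4)+\mu y\qquad\text{for}\qquad b_2=0.608,\quad b_3=0.486 .
$$
This bound is convex in $\log y$. It is less than $F(u_1)$ at $y=Y$ and less than $L_j$ at $y=j\pi$. On the third side $F$ decreases, by Lemma \ref{Fx}(ii).
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$(\lambda,2\pi\mu)$&$(\frac1{40},0)$&$(0,\frac1{40})$&$(\frac1{20},0)$&$(0,\frac1{20})$&$(\frac18,0)$&$(0,\frac18)$\\[2pt]\hline
$\Phi\ge$&$0.120$&$0.113$&$0.206$&$0.160$&$0.401$&$0.253$\\
$L_2\le$&&&$0.191$&$0.147$&$0.331$&$0.222$\\
$L_3\le$&$0.109$&$0.090$&$0.166$&$0.127$&&
\end{tabular}
\caption{Comparing $\Phi$ with $L_2$ and $L_3$.}\label{tab}
\end{table}

A concave function that is positive at the vertices of a convex polygon is positive throughout it. So Table \ref{tab} and Lemma \ref{arc} show that
\begin{equation}\label{cmp1}
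L_2<V_*\quad(1/20\le\tau\le1/8),\qquad L_3<V_*\quad(1/40\le\tau\le1/20).
\end{equation}
From \eqref{Vplus} we also have
\begin{equation}\label{cmp2}
L_3-V_+\le0.052-U+\tau/2<0\qquad(\tau\le1/40).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{path}]
After Section \ref{sec-big}, three ranges remain. In each, the inequalities needed on $\mathcal R_j$ come from Lemma \ref{return}, \eqref{cmp1} and \eqref{cmp2}.
\begin{itemize}
\item For $1/20\le\tau\le1/8$, follow $\Gamma(|u_*|)$ and then $\mathcal R_2$.
\item For $1/200\le\tau\le1/20$, Lemma \ref{arc} gives $|u_*|>13$, so $\Gamma(|u_*|)$ ends above height $3\pi$. Follow this arc, then $\mathcal R_3$, and then the path of Lemma \ref{box}.
\item For $\tau\le1/200$, do the same with $\Gamma(40)$. On this arc, \eqref{sigma} and \eqref{Vplus} give
$$
F-V_+\le0.042-U+\lambda\log(20/\pi)+(32-2\pi)\mu\le0.042-U+4.1\tau<0 .
$$
\end{itemize}
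Each path ends at $2\pi i$, as required.
\end{proof}

\section{Applying the saddle-point method}\label{sec-app}
We now prove Theorem \ref{main}, with
\begin{equation}\label{cj}
c_j(u):=\frac1{g(u)}\sum_{p=0}^ja_p(g\cdot g_{j-p};u).
\end{equation}
Put $\kappa:=1-\lambda=n/M$ and $\nu:=1/4-i\mu$. Let $\varepsilon$ be a small absolute constant, chosen in Section \ref{sec-zero}.

\subsection{The range $\kappa\ge\varepsilon|\nu|$}
Here $n\asymp M$, and each case of \eqref{Sdef} gives a compact set of parameters $(\lambda,\mu)$. Fix a point of one of these sets and use its path from Theorem \ref{path} in \eqref{int}.

For all nearby parameters, Theorem \ref{perron} and \eqref{Gexp} apply uniformly to a short piece of the path around each saddle-point of height $V$. Subject to checking the square root, such a piece contributes $P\,T(u)\bigl(\sum_{j<m}c_j(u)M^{-j}+O(M^{-m})\bigr)$. The rest of the path contributes an amount that is exponentially smaller in $M$. So do the terms of \eqref{main1} belonging to the other points of $\mathcal S$, and these may therefore be included. Finitely many neighborhoods cover the compact set, and \eqref{main1} follows. Since $\gamma_n=1+O(1/n)$, so does \eqref{main2}.

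It remains to check the square roots, and by conjugation we may take $\mu\ge0$. The outgoing valley at $u_*$ is the one joined to $I$ in Section \ref{sec-big}, and the one in the direction of increasing $\theta$ in Section \ref{sec-small}. At $u_+$ it is the one joined to $2\pi i$ in Lemma \ref{box}. Each of these properties persists under small changes of $(\lambda,\mu)$. So the root in Theorem \ref{perron} is continuous on each of the connected parameter sets involved.

For $\mu=0$ the path crosses $u_*$ upward, and the root is positive. For $u_+$ take $\lambda=\mu=0$ and $c=z_0/\Re z_0$. It is proved in \cite[Sect.~5.2]{OS1} that $H(-2\pi iz)<U$ for $z\ne z_0$ on the polygonal path with vertices $1.01$, $1.01c$, $1.49c$, $1.49$. Map this path into the closure of $\Omega_+$ by $u=2\pi i\bar z$. We see that the valley in the direction $-u_+$ leads to $2.02\pi i$. It continues to $2\pi i$, because $H(iy)=\cl(y)/y<0.04$ for $2\pi\le y\le2.02\pi$. Hence $\Re(-u_+/\omega)>0$, and the root has negative imaginary part. This agrees with the choices made after \eqref{PT}.

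\subsection{The range $\kappa\le\varepsilon|\nu|$}\label{sec-zero}
For small $\varepsilon$ we have $\tau>1/8$ here, so $\mathcal S=\{u_*\}$. By \eqref{fcont}, $uf'(u)=\nu u-\kappa+O(u^2)$ near $0$. As $|\nu|\ge1/4$, Rouch\'e's theorem gives a zero within $|\kappa/\nu|/2$ of $\kappa/\nu$. By Lemma \ref{Fx}(i) it is in $\Omega_*$, so it is $u_*$. Thus $|u_*|\le\min(2\varepsilon,6\kappa)$.

Integrate \eqref{int} over the circle $u=u_*e^{i\alpha}$, $|\alpha|\le\pi$. Using $f'(u_*)=0$ we find
$$
M\bigl(f(u)-f(u_*)\bigr)=n\bigl(e^{i\alpha}-1-i\alpha+\eta(\alpha)\bigr),\qquad
\eta(\alpha):=\frac{\psi(u)-\psi(u_*)-\psi'(u_*)(u-u_*)}\kappa .
$$
For complex $|\alpha|\le4$ we have $\eta(\alpha)\ll|u_*\alpha|^2/\kappa\ll|u_*||\alpha|^2$. So the phase is a small perturbation of $e^{i\alpha}-1-i\alpha$, whose real part is at most $-2\alpha^2/\pi^2$ on $[-\pi,\pi]$.

Theorem \ref{perron} now applies uniformly in the variable $u/u_*$, with $n$ as the large parameter. It gives \eqref{main1}, with $a_p(g\cdot g_j;u_*)\ll\kappa^{-p}$. The root of $Mu_*^2f''(u_*)=n(1-\eta''(0))$ that occurs is the principal one. This is the root in \eqref{PT}, since the present range is connected and contains points with $\mu=0$.

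To prove \eqref{main2}, first replace $G$ by $g$, at the cost of a relative error $O(1/M)$. The right side of \eqref{int} becomes $P\,T(u_*)J(1)$, where
$$
J(z):=\sqrt{\frac{n(1-z\eta''(0))}{2\pi}}\int_{-\pi}^\pi e^{n(e^{i\alpha}-1-i\alpha+z\eta(\alpha))}\left(1+z\Bigl(\frac{g(u_*e^{i\alpha})}{g(u_*)}-1\Bigr)\right)d\alpha .
$$
There is an absolute $\delta>0$ such that the preceding estimate applies for all complex $|z|\le\delta/|u_*|$. On this disk $J$ is holomorphic and equals $1+O(1/n)$. Take $\varepsilon<\delta/4$. The Schwarz lemma then gives
$$
J(1)-J(0)\ll|u_*|/n\ll\kappa/n=1/M .
$$
By Cauchy's formula $J(0)=\gamma_n$. This completes the proof of Theorem \ref{main}. \qed

\section{The signs of $C_{01\ell}(N)$}
\begin{proof}[\bf Proof of Theorem \ref{signs}]
Let $\mu=0$ and $0<\lambda\le1/20$. Then $u_*>13$ and $2\pi<|u_+|<10$, so \eqref{dV} gives
\begin{equation}\label{slope}
\frac{d}{d\lambda}(V_*-V_+)>\log1.3,\qquad U+\lambda\log2\pi\le V_+\le U+\lambda\log10 .
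\end{equation}
The number $V_*$ is the minimum of $(Z-\li(e^{-x}))/x+\lambda\log x$, and it is attained at some $x>13$. Hence
$$
\lambda\log(eZ/\lambda)-10^{-6}\le V_*\le\lambda\log(eZ/\lambda).
$$
At $\lambda=0.018$ we get $V_*<0.1<V_+$, and at $\lambda=0.024$ we get $V_+<0.124<V_*$. This proves the claims about $\lambda_c$.

Now take $k=1$, so that $M=N$, $\lambda=\ell/N$ and $\mu=0$. Then
$$
g(u)=\Bigl(\frac u{1-e^{-u}}\Bigr)^{1/2}e^{-(\ell+1)u/(2N)},\qquad(-1)^\ell P>0,\qquad T(u_*)>0,\qquad T(u_-)=\overline{T(u_+)}.
$$
We may assume $N$ is large, since increasing $A$ makes both statements empty for small $N$. For $1/200\le\lambda\le1/20$ we have $|T(u_*)/T(u_+)|\asymp e^{N(V_*-V_+)}$. By \eqref{slope}, this is $\gg1.3^A$ when $\ell\ge\lambda_cN+A$ and $\ll1.3^{-A}$ when $\ell\le\lambda_cN-A$. Part (i) now follows from \eqref{main2} and $C_{01N}(N)=(-1)^N/N!$.

In the range of (ii), let $\vartheta_\ell:=\arg T(u_+)$. For $A$ and $N$ large, \eqref{main2} shows that
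$$
\left|\frac{(-1)^\ell C_{01\ell}(N)}{2|P\,T(u_+)|}-\cos\vartheta_\ell\right|<\frac12 .
$$
By \eqref{dV}, $\vartheta_{\ell+1}-\vartheta_\ell=\arg u_++O(1/N)$ modulo $2\pi$. As $u_+\in\Omega_+$, these steps lie between $1.1$ and $1.6$. Four steps cover more than $4\pi/3$, and none can jump over an arc of length $2\pi/3$. So any five consecutive values of $\cos\vartheta_\ell$ include one that is at least $1/2$ and one that is at most $-1/2$.
\end{proof}

The same threshold applies at other roots of unity. Suppose $M\to\infty$ and $\mu\to0$, as holds by \eqref{mubound} when $k=o(N/\log N)$, and suppose $\lambda$ stays away from $\lambda_c$. By the continuity of $V_*$ and $V_\pm$, only $u_*$ matters in \eqref{main2} when $\lambda>\lambda_c$, and only $u_\pm$ matter when $\lambda<\lambda_c$.

\section{The sum over $\farey_N-(\farey_{100}\cup\mathcal A(N))$}\label{sec-W}
The point of this section is that a single contour encloses the pole at $1$ together with all the poles in $\mathcal A(N)$.

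\begin{prop}\label{cancel}
For fixed $\sigma\in\Z$,
$$
Q_{01\sigma}(N)+\sum_{h/k\in\mathcal A(N)}Q_{hk\sigma}(N)=O(e^{0.032N}).
$$
\end{prop}

\begin{proof}
Let $N$ be large, $q=e^{-u/N}$ and $y_N:=8\pi N/(2N+1)$. The fractions with denominator at most $N$ and absolute value less than $4/(2N+1)$ are $0$ and the $\pm1/k$ with $N/2<k\le N$. Hence the left side equals
$$
-\frac1{2\pi iN}\oint\frac{e^{-\sigma u/N}}{(q)_N}\,du
$$
over any simple positively oriented contour that crosses the imaginary axis only at $\pm iy_N$. We choose one that is symmetric in both axes. Since $|(q)_N|$ is even in $y$, and is larger at $-x+iy$ than at $x+iy$ for $x>0$, we need only consider the first quadrant.

Follow the circle $|u|=100$ from the real axis to the line $x=2$. Then follow straight lines to $2+4\pi i$, $0.1+4\pi i$, $0.1+iy_N$ and $iy_N$. Where $x\ge0.1$, formula \eqref{exact} with $k=1$ gives $1/(q)_N\ll e^{NH(u)}$. On the circle and on the line $x=2$, \eqref{three} shows that
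$$
H\le\frac{Zx}{\rho^2}+\frac{\li(e^{-2})}\rho<0.0314 .
$$
On $y=4\pi$ we have $H\le Zx/\rho^2<0.021$. By continuity, $H<0.021$ on the short vertical piece also.

On the last piece use $|1-e^{-a-ib}|\ge e^{-a/2}|1-e^{-ib}|$. The number $\zeta=e^{-iy_N/N}$ is a primitive root of unity of order $2N+1$, so $|(\zeta)_N|^2=(\zeta)_{2N}=2N+1$. Therefore $1/|(q)_N|\le e^{(N+1)x/4}\ll e^{0.025N}$ there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bestW}]
Fix $k$. We obtain $Q_{hk\sigma}(N)$ from \eqref{int} with $\ell=1$ on multiplying $G$ by $q^{\sigma-1}=\xi^{\sigma-1}(1+O(1/N))$. So Section \ref{sec-app} gives
$$
Q_{hk\sigma}(N)=\xi^{\sigma-1}P\sum_{u=u_\pm}T(u)\bigl(1+O(1/N)\bigr).
$$
Here $\lambda,\mu\ll1/N$ and $|P|\asymp N^{-3/2}$. With \eqref{origin} and \eqref{dV} it follows that $Q_{hk\sigma}(N)\ll e^{UN/k}/N^2$. In particular, the terms with $3\le k\le100$ are $O(e^{0.023N})$.

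For large $N$, the sum of $Q_{hk\sigma}(N)$ over all of $\farey_N$ is minus the residue of $q^{\sigma-1}/(q)_N$ at $0$, and this is independent of $N$. Together with Proposition \ref{cancel}, this proves \eqref{newW} and the upper bound.

Finally let $k=2$ and let $N$ be even. Then $\mu=0$ and $\lambda=1/M$, and the formula above becomes
$$
Q_{12\sigma}(N)=N^{-2}\Re\bigl[d\,w_0^{-N/2}\bigr]+O\bigl(e^{UN/2}/N^3\bigr)
$$
for a constant $d\ne0$. Since $w_0$ is not real, the main term is $\gg e^{UN/2}/N^2$ in absolute value for at least one of any two consecutive even $N$.
\end{proof}

\end{document}
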